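\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CP}{C_{\textup{P-MAC}}}
\newcommand{\CQ}{C_{\textup{Q-MAC}}}
\newcommand{\Qs}{Q^{\textup{sum}}}

\begin{document}
\title{The Private Capacity Region of Degradable\\ Quantum Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider private classical communication over degradable quantum multiple-access channels with any number of transmitters. Chou gave a regularized expression for the capacity region, and showed that the best sum-rate is single-letter and equals the best quantum sum-rate. We show that the entire private capacity region equals the quantum capacity region. We then prove that the regularization can be removed for the sum-rate and for no other weighted sum of the rates. For any unequal weights and any $n$, the first $n$ terms of the regularization miss the capacity of some degradable channel by an arbitrarily large amount. The first term already fails for a channel with three input qubits. For the sum-rate, we prove an exponential strong converse. Finally, we give a single-letter expression for the whole region when the channel dephases its inputs in a product basis.
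\end{abstract}

\section{Introduction}

The private capacity of a point-to-point quantum channel is given by a regularized expression \cite{cwy,devetak}. For degradable channels it is single-letter and equals the quantum capacity \cite{ds,smith}. For multiple-access channels, regularized expressions are known for quantum communication \cite{yhd,how,cw} and, by the work of Chou \cite{chou}, for private communication. When the channel is degradable, the best sum-rate is single-letter for both tasks, and the two values agree \cite{yhd,yard,chou}. These results concern one direction of the capacity region. This paper addresses the other directions and sharpens the result for the sum-rate.

One might expect degradability to make the whole region single-letter. The obstacle is that the bound on a subset of the transmitters treats the inputs of the others as part of the channel, and these inputs can be correlated across channel uses. We show that this obstacle is real. In our example, each channel use applies a small controlled phase between two transmitters. If both use repetition codes on the same block, the phases add up, and the receiver learns a message of which the environment learns nothing. Related effects are known for the entangling power of weak interactions \cite{dur} and for quantum reading, where Lupo and Pirandola \cite{lp} found superadditivity for small phases. We place such an interaction inside a degradable channel and bound the rates of all inputs of a given block length. Other forms of non-additivity with several senders appear in \cite{ch}, for classical communication without privacy, and in \cite{kmwy}, for quantum communication with a helper.

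For one transmitter, exponential strong converses were recently proved for the quantum \cite{kondra} and private \cite{wilde} capacities of degradable channels, and for arbitrary channels \cite{bt,cht}. Applied to a multiple-access channel, they bound the sum-rate only by the capacity for cooperating transmitters. We use the blowing-up method of Beigi and Tomamichel \cite{bt}, but the input that it constructs can be entangled across transmitters. We correct this with a quantum form of the wringing technique of Dueck \cite{dueck} and Ahlswede \cite{ahl82}. Wringing was applied to channels with classical inputs and quantum outputs in \cite{ac}.

Our contributions, all for degradable channels, are the following. (i) The private and quantum capacity regions coincide, which extends \cite[Th.~3]{chou} from the sum-rate to the whole region. (ii) The regularization in \cite[Th.~1]{chou} cannot be truncated at a fixed block length in any direction other than that of the sum-rate. (iii) The sum-rate of \cite[Th.~2]{chou} satisfies an exponential strong converse. (iv) The whole region is single-letter for dephasing in a product basis.

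Section~\ref{sec:ps} defines the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:pre} collects the tools. Sections~\ref{sec:ach} and~\ref{sec:conv} prove (i), and Sections~\ref{sec:reg}, \ref{sec:sc} and~\ref{sec:deph} prove (ii), (iii) and (iv). Section~\ref{sec:end} states what remains open.

\section{Notation}
All systems are finite-dimensional and logarithms are in base two. We write $[n]\triangleq\{1,\dots,n\}$ and $[x]^+\triangleq\max(0,x)$. The von Neumann entropy is $H$, the binary entropy is $h$, and the relative entropy is $D$. The norm $\|\cdot\|$ is the operator norm or the Euclidean norm, and $\|\cdot\|_p$ is the Schatten $p$-norm. For a vector $\ket v$, not necessarily normalized, $v$ also denotes $\ket v\bra v$, and $\bar v\triangleq v/\|v\|^2$. For $\cS\subseteq\cL\triangleq[L]$, we write $A_\cS\triangleq(A_l)_{l\in\cS}$ and $R_\cS\triangleq\sum_{l\in\cS}R_l$. The coherent information of a channel $\cN$ with complementary channel $\cN^c$ is $I_c(\rho,\cN)\triangleq H(\cN(\rho))-H(\cN^c(\rho))$.

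\section{Problem Statement}\label{sec:ps}
Let $\cN$ be a channel from $A'_\cL$ to $B$ with isometric extension $V:A'_\cL\to BE$. It is \emph{degradable} if $\cN^c=\mathcal D\circ\cN$ for some channel $\mathcal D$. Its tensor powers are then degradable too.

\begin{defn}
A private code of length $n$ consists of states $\rho_l^{m_l}$ on $A_l^{\prime n}$, for $l\in\cL$ and $m_l\in[K_l]$, and a POVM $(\Lambda_m)$ on $B^n$ indexed by $m=(m_l)_{l\in\cL}$. Let $\omega^m_{B^nE^n}$ be the image of $\bigotimes_l\rho_l^{m_l}$ under $V^{\otimes n}$. Given a state $\sigma$ on $E^n$, define
\[
\varepsilon(m)\triangleq\Tr[(I-\Lambda_m)\omega^m_{B^n}],\quad
\delta(m)\triangleq\tfrac12\|\omega^m_{E^n}-\sigma\|_1,
\]
and let $\bar\varepsilon,\bar\delta$ be their averages over uniform $m$. A tuple $R\in\mathbb R_+^L$ is achievable if there are codes and states $\sigma$ such that $\liminf_n\frac1n\log K_l\geq R_l$ for all $l$ and $\max_m(\varepsilon(m)+\delta(m))\to0$. The closure of the achievable tuples is $\CP(\cN)$.
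\end{defn}

\begin{defn}
An entanglement generation code of length $n$ consists of states on $\hat A_lA_l^{\prime n}$ with $\dim\hat A_l=K_l$, prepared independently for $l\in\cL$, and a decoding channel from $B^n$ to $\hat B_\cL$. Its error is the trace distance between the resulting state and $\bigotimes_l\Phi_{\hat A_l\hat B_l}$, where $\Phi$ is maximally entangled. The closure of the rate-tuples achievable with vanishing error is $\CQ(\cN)$.
\end{defn}

These are the settings of \cite{chou} and \cite{yhd}, and each comes with a single-letter region. Let $\mathcal P(\cN)$ be the set of $R\in\mathbb R_+^L$ such that, for some independent ensembles $(p_{X_l},\rho_l^{x_l})$,
\[
R_\cS\leq[I(X_\cS;B|X_{\cS^c})-I(X_\cS;E)]^+,\quad\forall\cS\subseteq\cL .
\]
Let $\cQ(\cN)$ be the set of $R\in\mathbb R_+^L$ such that, for some pure states $\phi_l$ on $A_lA'_l$ and $\ket\psi\triangleq V\bigotimes_l\ket{\phi_l}$,
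\[
R_\cS\leq H(A_\cS|E)_\psi,\quad\forall\cS\subseteq\cL .
\]
By purity, $H(A_\cS|E)=I(A_\cS\rangle BA_{\cS^c})$. The expression for $\CP(\cN)$ in \cite[Th.~1]{chou} is the closure of $\bigcup_n\frac1n\mathcal P(\cN^{\otimes n})$.

\section{Main results}\label{sec:main}
We begin with the relation between the two tasks.

\begin{thm}\label{th1}
If $\cN$ is degradable, then $\mathcal P(\cN)\subseteq\cQ(\cN)$ and
\[
\CP(\cN)=\CQ(\cN)=\textup{cl}\Big(\bigcup_{n=1}^\infty\frac1n\cQ(\cN^{\otimes n})\Big).
\]
\end{thm}
\begin{proof}
See Sections~\ref{sec:ach} and~\ref{sec:conv}.
\end{proof}

Next, we determine the directions in which the regularization is needed. For $\mu\in\mathbb R_+^L$, let $C_\mu(\cN)$ and $Q^{(n)}_\mu(\cN)$ be the suprema of $\sum_l\mu_lR_l$ over $\CP(\cN)$ and over $\frac1n\cQ(\cN^{\otimes n})$, respectively.

\begin{thm}\label{th2}
Let $\mu\in\mathbb R_+^L$.
\begin{enumerate}[(i)]
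\item If $\mu_1=\dots=\mu_L$, then $C_\mu(\cN)=Q^{(1)}_\mu(\cN)$ for every degradable $\cN$.
\item Otherwise, for all $n_0\in\mathbb N$ and $\Delta>0$, there is a degradable $\cN$ such that
\[
C_\mu(\cN)\geq Q^{(n)}_\mu(\cN)+\Delta,\quad\forall n\leq n_0 .
\]
\end{enumerate}
\end{thm}
\begin{proof}
See Section~\ref{sec:reg}.
\end{proof}

Part (i) is due to \cite{chou}. By Theorem~\ref{th1}, part (ii) also applies to the regions $\frac1n\mathcal P(\cN^{\otimes n})$ and to the quantum capacity region. It follows from an explicit family of channels.

\begin{prop}\label{prop1}
For all integers $k,\nu\geq1$, there is a degradable channel $\cN_{k,\nu}$ with two transmitters, whose inputs are $k$ and $2k$ qubits, with the following properties.
\begin{enumerate}[(i)]
\item A code of length $\nu$ has rates $(k/\nu,\,k-k/\nu)$ and $\varepsilon(m)=\delta(m)=0$ for all $m$.
\item Every $(R_1,R_2)\in\frac1n\cQ(\cN_{k,\nu}^{\otimes n})$ satisfies $R_1+R_2\leq k$. If $n\leq\nu/2$, then also
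\[
R_1\leq\frac{h(\lambda)}n+k\lambda,\qquad\lambda\triangleq\sin^2\frac{\pi n}{2\nu}.
\]
\item If $k=1$, such a pair satisfies $R_1\leq h(\sin^2\frac{\pi}{4\nu})$ when $n=1$, and $R_1\leq\frac{t^2}{n}\log\frac{e}{t^2}$ whenever $t\triangleq e^{\pi n/(4\nu)}-1\leq1/e$.
\end{enumerate}
\end{prop}
\begin{proof}
See Section~\ref{sec:reg}.
\end{proof}

For instance, $\cN_{1,4}$ has three input qubits and supports $R_1=1/4$, while its single-letter region has $R_1<0.234$. By (iii), there is also an absolute constant $\alpha>0$ such that all block lengths $n\leq\alpha\nu$ give $R_1\leq1/(2\nu)$ for $\cN_{1,\nu}$. So even for three input qubits, the worst-case error of the $n$-letter region is $\Omega(1/n)$.

We now turn to the best sum-rate, which for degradable channels equals
\[
\Qs(\cN)\triangleq\max_{\rho_1,\dots,\rho_L}I_c(\rho_1\otimes\dots\otimes\rho_L,\cN).
\]

\begin{thm}\label{th3}
Let $\cN$ be degradable and $r>\Qs(\cN)$. There are $c>0$ and $n_0$ such that every private code of length $n\geq n_0$ with $\sum_l\log K_l\geq nr$ satisfies, for every $\sigma$,
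\[
\bar\varepsilon+\bar\delta>1-2^{-cn}.
\]
\end{thm}
\begin{proof}
See Section~\ref{sec:sc}.
\end{proof}

The limit $1$ is optimal, since a code that sends a fixed state has $\bar\delta=0$ and $\bar\varepsilon<1$. Our last result gives a class of channels for which the whole region is single-letter.

\begin{thm}\label{th4}
Suppose that $V\ket{x_1}\cdots\ket{x_L}=\ket{x_\cL}_B\ket{e_{x_\cL}}_E$ for orthonormal bases $(\ket{x_l})$ of $A'_l$ and arbitrary unit vectors $\ket{e_{x_\cL}}$. Then $\CP(\cN)=\CQ(\cN)$ is the set of $R\in\mathbb R_+^L$ such that
\[
R_\cS\leq H(X_\cS|EU),\quad\forall\cS\subseteq\cL,
\]
for some distribution $p_U\prod_lp_{X_l|U}$ in which $U$ takes at most $2^L$ values. Here $E$ is in the state $e_{X_\cL}$.
\end{thm}
\begin{proof}
See Section~\ref{sec:deph}.
\end{proof}

Theorem~\ref{th4} includes the collective phase flip channel solved in \cite{yhd}. The product basis is essential, since $\cN_{k,\nu}$ has the same form in an entangled basis.

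\section{Preliminary results}\label{sec:pre}

\subsection{Coherent information of degradable channels}
\begin{lem}[\cite{ds,yhd,smith}]\label{lem:deg}
Let $\cN$ be degradable.
\begin{enumerate}[(i)]
\item $I_c(\cdot,\cN)$ is non-negative and concave.
\item $I_c(\tau,\cN^{\otimes n})\leq\sum_{i=1}^nI_c(\tau_i,\cN)$, where $\tau_i$ is the marginal of $\tau$ on the $i$th channel use.
\item $I(X;B)-I(X;E)\leq I_c(\rho,\cN)$ for every input ensemble with label $X$ and average state $\rho$.
\end{enumerate}
\end{lem}

The next lemma applies the argument of \cite{smith} to a subset of the transmitters.

\begin{lem}\label{lem:pq}
Let $\cN$ be degradable. Consider independent ensembles $(p_{X_l},\rho_l^{x_l})$ with averages $\rho_l$, and let $\phi_l$ purify $\rho_l$. For all $\cS\subseteq\cL$,
\[
[I(X_\cS;B|X_{\cS^c})-I(X_\cS;E)]^+\leq H(A_\cS|E)_\psi .
\]
\end{lem}
\begin{proof}
Define the channel $\cN_\cS(\tau)\triangleq\cN(\tau\otimes\bigotimes_{l\notin\cS}\phi_l)$ from $A'_\cS$ to $BA_{\cS^c}$. Its environment is $E$, so it is degraded by discarding $A_{\cS^c}$ and applying $\mathcal D$. With $\rho_\cS\triangleq\bigotimes_{l\in\cS}\rho_l$, purity of $\psi$ and Lemma~\ref{lem:deg}(i) give
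\[
H(A_\cS|E)=H(BA_{\cS^c})-H(E)=I_c(\rho_\cS,\cN_\cS)\geq0 .
\]
Moreover,
\begin{align*}
&I(X_\cS;B|X_{\cS^c})-I(X_\cS;E)\\
&\stackrel{(a)}=I(X_\cS;BX_{\cS^c})-I(X_\cS;E)\\
&\stackrel{(b)}\leq I(X_\cS;BA_{\cS^c})-I(X_\cS;E)
\stackrel{(c)}\leq I_c(\rho_\cS,\cN_\cS),
\end{align*}
where $(a)$ holds by independence, $(b)$ holds by data processing because the ensemble of Transmitter $l\notin\cS$ can be prepared by measuring $A_l$ in $\phi_l$, and $(c)$ holds by Lemma~\ref{lem:deg}(iii) for $\cN_\cS$.
\end{proof}

\subsection{Distributed decoupling}
The following lemma is a form of the decoupling theorem of Colomer and Winter \cite{cw}. We include a proof along their lines.

\begin{lem}\label{lem:dec}
Let $\psi_{A_\cT C}$ be a state and let $R\in\mathbb R_+^{\cT}$ satisfy $R_\cS<H(A_\cS|C)$ for all non-empty $\cS\subseteq\cT$. Let $\dim\hat A_l=K_l\triangleq\lceil2^{nR_l}\rceil$. There are operators $T_l:A_l^n\to\hat A_l$ such that $T\triangleq\bigotimes_lT_l$ satisfies
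\[
\Big\|T\psi^{\otimes n}T^\dagger-\frac{I_{\hat A_\cT}}{\prod_lK_l}\otimes\psi_C^{\otimes n}\Big\|_1\xrightarrow{n\to\infty}0 .
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:dec}.
\end{proof}

\subsection{From average to maximal criteria}
Deleting bad message tuples need not leave a Cartesian product of message sets. We use instead the elimination technique of Ahlswede \cite{ahl78}.

\begin{lem}\label{lem:max}
If there are private codes with $\liminf_n\frac1n\log K_l\geq R_l$ for all $l$ and $\bar\varepsilon+\bar\delta\to0$, then $R\in\CP(\cN)$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:max}.
\end{proof}

\subsection{Wringing for quantum inputs}
The next lemma is the new ingredient of the strong converse. It concerns a vector whose overlap with the input of independent transmitters is not too small. A weak filter on each channel use brings such a vector within the bound that holds for independent transmitters.

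\begin{lem}\label{lem:wring}
Let $\cN$ be degradable and $\eta,\beta>0$. There is $c>0$ such that the following holds for every $n$ and every system $F$. Let $\ket\phi$ be a unit vector on $FA_\cL^{\prime n}$ whose marginal on $A_\cL^{\prime n}$ is a product over the transmitters. Let $\ket\xi$ satisfy $\|\xi\|\leq1$ and $|\langle\xi|\phi\rangle|\geq2^{-cn}$. Then there are operators $Y_1,\dots,Y_n$ on $A'_\cL$ with $\|Y_i-I\|\leq\beta$ such that $\ket\tau\triangleq(\bigotimes_iY_i)\ket\xi$ satisfies $\|\tau\|\geq2^{-\beta n}$ and
\[
I_c(\bar\tau_{A_\cL^{\prime n}},\cN^{\otimes n})\leq n(\Qs(\cN)+\eta).
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:wring}.
\end{proof}

\subsection{Approximation of the image of the channel}
For an operator $X$ on $B^nE^n$, let $\|X\|_\otimes$ be the minimum of $\sum_j\|X_j\|\|X'_j\|$ over decompositions $X=\sum_jX_j\otimes X'_j$, with $X_j$ on $B^n$ and $X'_j$ on $E^n$. This norm dominates the operator norm and is submultiplicative under products and tensor products. For $n=1$, an expansion in matrix units gives $\|X\|_\otimes\leq\kappa\|X\|$ with $\kappa\triangleq(\dim B)^2$.

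The following is \cite[Lemma~3]{bt} with the degree equal to a small fraction of $n$. It builds on \cite{kondra}.

\begin{lem}\label{lem:poly}
Let $\Pi$ be a projector on $BE$ and $\eta>0$. There is $a>0$ such that, for all large $n$, some operator $\widetilde\Pi$ satisfies $\|\widetilde\Pi-\Pi^{\otimes n}\|\leq2^{-an}$ and $\|\widetilde\Pi\|_\otimes\leq2^{\eta n}$.
\end{lem}

\section{Achievability of Theorem~\ref{th1}}\label{sec:ach}

\textbf{Step 1}: We show that $\cQ(\cN)\subseteq\CQ(\cN)$. Applied to the tensor powers of $\cN$, this places the regularized region inside $\CQ(\cN)$.

Let $R\in\cQ(\cN)$, with associated states $\phi_l$ and $\psi$. Set $f(\cS)\triangleq H(A_\cS|E)_\psi$, which is non-negative. Let $\mathcal Z$ be a maximal set with $f(\mathcal Z)=0$, so that $R_l=0$ for $l\in\mathcal Z$. Set $\cT\triangleq\mathcal Z^c$ and $C\triangleq A_{\mathcal Z}E$. For non-empty $\cS\subseteq\cT$, the quantity $H(A_\cS|C)=f(\cS\cup\mathcal Z)$ is positive and at least $R_\cS$. Hence Lemma~\ref{lem:dec} applies to the rates $(1-\eta)R_l$, $l\in\cT$, for any $\eta\in(0,1)$.

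Transmitter $l\in\cT$ prepares the normalization of $T_l\ket{\phi_l}^{\otimes n}$. Transmitter $l\in\mathcal Z$ sends its half of $\phi_l^{\otimes n}$. By Lemma~\ref{lem:dec}, the product of the normalization constants tends to one, and $\hat A_\cT$ is asymptotically maximally mixed and independent of $C^n$. The output on $\hat A_\cT B^nC^n$ is pure, so Uhlmann's theorem gives a decoder on $B^n$ with vanishing error.

\textbf{Step 2}: We show that $\CQ(\cN)\subseteq\CP(\cN)$. Consider entanglement generation codes with vanishing error. Since the target state is pure, the state of $\hat A_\cL\hat B_\cL E^n$ is at vanishing distance from $\bigotimes_l\Phi_{\hat A_l\hat B_l}\otimes\sigma$ for some $\sigma$. Measure all $\hat A_l$ and $\hat B_l$ in the Schmidt bases of $\Phi$. Let $\rho_l^{m_l}$ be the state of $A_l^{\prime n}$ given the outcome $m_l$ on $\hat A_l$, chosen arbitrarily if this outcome has probability zero. The outcome $m$ is at vanishing distance from uniform. These states and the receiver's measurement therefore form private codes with $\bar\varepsilon+\bar\delta\to0$, and Lemma~\ref{lem:max} applies.

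\section{Converse of Theorem~\ref{th1}}\label{sec:conv}
The inclusion $\mathcal P(\cN)\subseteq\cQ(\cN)$ follows from Lemma~\ref{lem:pq}. Now let $R$ be achievable and let the messages $M_l$ be independent and uniform. For $\cS\subseteq\cL$,
\begin{align*}
nR_\cS&\stackrel{(a)}\leq I(M_\cS;B^n|M_{\cS^c})+o(n)\\
&\stackrel{(b)}\leq I(M_\cS;B^n|M_{\cS^c})-I(M_\cS;E^n)+o(n)\\
&\stackrel{(c)}\leq H(A_\cS|E^n)+o(n),
\end{align*}
where $(a)$ holds by Fano's inequality and data processing, $(b)$ holds by privacy and the Alicki-Fannes inequality, and $(c)$ holds by Lemma~\ref{lem:pq} for $\cN^{\otimes n}$, with $A_l$ purifying the average codeword of Transmitter $l$. Also, $H(A_\cS|E^n)\geq0$. Hence, for any $\eta>0$ and all large $n$, the tuple $([R_l-\eta]^+)_{l\in\cL}$ lies in $\frac1n\cQ(\cN^{\otimes n})$. With Section~\ref{sec:ach}, this proves Theorem~\ref{th1}.

\section{Proof of Proposition~\ref{prop1} and Theorem~\ref{th2}}\label{sec:reg}

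\subsection{The channel}
Let $A'_2=A'_{2a}A'_{2b}$, where $A'_1$, $A'_{2a}$ and $A'_{2b}$ have bases indexed by $\mathbb F_2^k$. Let $x\cdot y\in\{0,1\}$ be the inner product modulo two, and let $\ket{\tilde z}\triangleq2^{-k/2}\sum_x(-1)^{z\cdot x}\ket x$. Define the unitary $W$ on $A'_1A'_{2a}$ by
\[
W\ket{x,y}\triangleq e^{i\pi(x\cdot y)/\nu}\ket{x,y}.
\]
The channel $\cN_{k,\nu}$ applies $W$ and measures $A'_1$ and $A'_{2a}$ in the basis $(\ket{\tilde z})$. The receiver obtains the outcomes $(z,w)$ and the untouched system $A'_{2b}$. Thus, with $B=B_0A'_{2b}$,
\[
V=\sum_{z,w}\ket{z,w}_{B_0}\ket{z,w}_E\bra{\tilde z,\tilde w}W\otimes I_{A'_{2b}} .
\]
The environment's output is the classical pair $(z,w)$, so $\cN_{k,\nu}$ is degradable.

\subsection{Coding scheme}
The code has length $\nu$. Transmitter 1 sends its message $x\in\mathbb F_2^k$ as $\ket x^{\otimes\nu}$. Transmitter 2 prepares
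\[
2^{-k/2}\sum_{y\in\mathbb F_2^k}\ket y^{\otimes\nu}\otimes\ket y
\]
on the $\nu$ copies of $A'_{2a}$ and the first copy of $A'_{2b}$. It writes its own $k(\nu-1)$ message bits in the other copies of $A'_{2b}$.

The $\nu$ gates multiply the term indexed by $y$ by $(-1)^{x\cdot y}$. Let $(z_j,w_j)_{j\in[\nu]}$ be the outcomes and $w\triangleq\sum_jw_j$. The first copy of $A'_{2b}$ is left in the unnormalized state
\[
2^{-k\nu}(-1)^{x\cdot\sum_jz_j}\;2^{-k/2}\sum_y(-1)^{(x+w)\cdot y}\ket y .
\]
Its norm is $2^{-k\nu}$, so the outcomes are uniform for all messages and $\delta(m)=0$. Measuring it in the basis $(\ket{\tilde z})$ gives $x+w$, and the receiver knows $w$. Hence $\varepsilon(m)=0$, which proves (i).

\subsection{Bounds at a fixed block length}
Let $\phi_l$ be any pure state on $A_lA_l^{\prime n}$, $l\in\{1,2\}$, and let $\ket\phi\triangleq\ket{\phi_1}\ket{\phi_2}$. The receiver holds a copy of the outcomes and $kn$ more qubits, so
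\[
H(A_1A_2|E^n)=H(B^n)-H(E^n)\leq kn .
\]
This is the bound on $R_1+R_2$.

Let $s_1\geq s_2\geq\cdots$ be the Schmidt coefficients of $W^{\otimes n}\ket\phi$ between $A_1A_1^{\prime n}$ and $A_2A_2^{\prime n}$. Given the outcomes, the remaining systems are in a pure state, and $H(A_1|E^n)$ is the average entanglement entropy of this state. The measurements are local, so by concavity of the entropy they do not increase the entanglement entropy on average. Therefore
\begin{equation}\label{eq:ent}
nR_1\leq H(A_1|E^n)\leq-\sum_is_i^2\log s_i^2 .
\end{equation}

The eigenvalues of $W^{\otimes n}$ lie on an arc of length $\pi n/\nu$. For $n\leq\nu/2$ this gives $s_1\geq|\bra\phi W^{\otimes n}\ket\phi|\geq\cos\frac{\pi n}{2\nu}$, that is, $1-s_1^2\leq\lambda\leq1/2$. Since $W^{\otimes n}$ is controlled by a basis of $A_1^{\prime n}$, at most $2^{kn}$ of the $s_i$ are non-zero. The right side of \eqref{eq:ent} is then at most $h(\lambda)+\lambda kn$, which proves (ii).

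For $k=1$, the gate $W$ equals $e^{i\theta Z\otimes Z}$ followed by local unitaries, where $\theta\triangleq\pi/(4\nu)$ and $Z$ is the Pauli matrix. If $n=1$, there are at most two non-zero Schmidt coefficients and $s_1\geq\cos\theta$. This gives the first bound in (iii).

For general $n$, expand $\exp(i\theta\sum_jZ_j\otimes Z_j)\ket\phi$ as a power series. It equals $\ket\phi$ plus a sum of product vectors whose norms add up to at most $e^{n\theta}-1=t$. Viewed as a matrix, it is within trace norm $t$ of a matrix of rank one, so $\sum_{i\geq2}s_i\leq t$. It follows that
\[
-s_1^2\log s_1^2\leq(1-s_1^2)\log e\leq t^2\log e .
\]
Since $s\mapsto-s\log s$ increases on $[0,1/e]$, we also have $-\sum_{i\geq2}s_i^2\log s_i^2\leq2t^2\log(1/t)$ for $t\leq1/e$. Adding the two bounds in \eqref{eq:ent} completes the proof of Proposition~\ref{prop1}.

\subsection{Proof of Theorem~\ref{th2}}
For (i), we recall the argument of \cite{chou}. If $\tau$ is a product over the transmitters, then so is each $\tau_i$. By Lemma~\ref{lem:deg}(ii) and Theorem~\ref{th1}, no achievable sum-rate exceeds $\Qs(\cN)$. Conversely, take an input that attains $\Qs(\cN)$. The function $f(\cS)=H(A_\cS|E)$ is non-negative, and it is submodular by strong subadditivity. Then $f^*(\cS)\triangleq\min_{\cT\supseteq\cS}f(\cT)$ is the rank function of a polymatroid \cite{edmonds}. The tuple $R_l\triangleq f^*([l])-f^*([l-1])$ thus lies in $\cQ(\cN)$, and $R_\cL=f(\cL)=\Qs(\cN)$.

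For (ii), relabel the transmitters so that $\mu_1>\mu_2$. Take $\cN=\cN_{k,\nu}$, with one-dimensional inputs for the other transmitters. For $n\leq n_0\leq\nu/2$, Proposition~\ref{prop1} gives
\begin{align*}
C_\mu(\cN)&\geq\mu_2k+(\mu_1-\mu_2)k/\nu,\\
Q_\mu^{(n)}(\cN)&\leq\mu_2k+(\mu_1-\mu_2)\big(h(\lambda)/n+k\lambda\big).
\end{align*}
Choose $k=\lceil\nu^{3/2}\rceil$ and let $\nu\to\infty$. Then $k/\nu\to\infty$, while $h(\lambda)/n+k\lambda\to0$ for each $n\leq n_0$. This proves (ii). The upper bounds hold for every input, so time-sharing does not reduce the gap.

\section{Proof of Theorem~\ref{th3}}\label{sec:sc}
Set $\eta\triangleq(r-\Qs(\cN))/10$ and $\Pi\triangleq VV^\dagger$. Take $a$ and $\widetilde\Pi$ from Lemma~\ref{lem:poly}. Choose $\beta>0$ such that
\[
\zeta\triangleq\beta+\log(1+\kappa\beta)<\min(a,\eta),
\]
and take $c$ from Lemma~\ref{lem:wring}. Suppose that a code with $K\triangleq\prod_lK_l\geq2^{nr}$ satisfies $\bar\varepsilon+\bar\delta\leq1-2^{-cn}$. We derive a contradiction for large $n$. Steps 1 and 3 follow the method of \cite{bt}.

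\textbf{Step 1}: We construct an ideal output. Let $\ket{\phi_m}$ on $GA_\cL^{\prime n}$ purify $\bigotimes_l\rho_l^{m_l}$, with $\dim G\geq\dim E^n$. The vector $\Lambda_m^{1/2}V^{\otimes n}\ket{\phi_m}$ has a marginal $\tilde\omega^m\leq\omega^m_{E^n}$ on $E^n$ with trace $1-\varepsilon(m)$. Hence $\|\tilde\omega^m-\sigma\|_1\leq\varepsilon(m)+2\delta(m)$. We use the Powers-St{\o}rmer bound
\[
2\|\sqrt{\tilde\omega^m}\sqrt\sigma\|_1\geq\Tr\tilde\omega^m+\Tr\sigma-\|\tilde\omega^m-\sigma\|_1 .
\]
By Uhlmann's theorem, some purification $\ket{g_m}$ of $\sigma$ on $GB^nE^n$ then satisfies
\[
\bra{g_m}\Lambda_m^{1/2}V^{\otimes n}\ket{\phi_m}\geq1-\varepsilon(m)-\delta(m).
\]
Define
\begin{align*}
\ket\phi&\triangleq K^{-1/2}\textstyle\sum_m\ket{m,m}_{MM'}\ket{\phi_m},\\
\ket\gamma&\triangleq K^{-1/2}\textstyle\sum_m\ket{m,m}_{MM'}\Lambda_m^{1/2}\ket{g_m}.
\end{align*}
Then $\|\gamma\|\leq1$ and $\bra\gamma V^{\otimes n}\ket\phi\geq2^{-cn}$. The marginal of $\phi$ on $A_\cL^{\prime n}$ is a product over the transmitters.

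The vector $\ket\gamma$ is the image of the unit vector
\[
\ket{\hat\gamma}\triangleq K^{-1/2}\textstyle\sum_m\ket{m,m,m}_{MM'\hat M}\ket{g_m}
\]
under the contraction $\sum_m\bra m_{\hat M}\otimes\Lambda_m^{1/2}$ from $\hat MB^n$ to $B^n$. Thus $\gamma_{MM'GE^n}\leq\hat\gamma_{MM'GE^n}$, and $M$ is classical in the latter state. It follows that
\begin{equation}\label{eq:dom}
\gamma_{MC}\leq2^{-b}I_M\otimes\hat\gamma_C
\end{equation}
for both $(C,b)=(E^n,\log K)$ and $(C,b)=(M'GE^n,0)$.

\textbf{Step 2}: We construct a true channel output. Apply Lemma~\ref{lem:wring} to $\ket\phi$ and $\ket\xi\triangleq(V^\dagger)^{\otimes n}\ket\gamma$ to obtain $Y_i$ and $\ket\tau$. Let
\[
\hat Y\triangleq\bigotimes_{i=1}^n(VY_iV^\dagger+I-\Pi).
\]
Each factor is within $\beta$ of the identity, so $\|\hat Y\|_\otimes\leq(1+\kappa\beta)^n$. Define $X\triangleq\hat Y\widetilde\Pi$ and
\[
\ket w\triangleq V^{\otimes n}\ket\tau=\hat Y\Pi^{\otimes n}\ket\gamma,\qquad\ket v\triangleq X\ket\gamma .
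\]
Since $\|w\|\geq2^{-\beta n}$, we have $\|\ket v-\ket w\|\leq2^{(\zeta-a)n}\|w\|$. Hence $\|\bar v-\bar w\|_1\to0$ and, for large $n$,
\begin{equation}\label{eq:norm}
\|X\|_\otimes/\|v\|\leq2^{(\eta+\zeta)n+1}\leq2^{2\eta n+1}.
\end{equation}

\textbf{Step 3}: We bound the entropies of $\bar v$. Write $X=\|X\|_\otimes\sum_jp_jX_j\otimes X'_j$, where $(p_j)$ is a probability distribution and $X_j,X'_j$ are contractions. By the Cauchy-Schwarz inequality,
\[
v\leq\|X\|_\otimes^2\sum_jp_j(X_j\otimes X'_j)\gamma(X_j\otimes X'_j)^\dagger .
\]
Take the marginal on $MC$, for either pair $(C,b)$ in \eqref{eq:dom}. Removing the contraction $X_j$ on the discarded system $B^n$ can only increase this marginal. Therefore
\[
v_{MC}\leq\|X\|_\otimes^2\,2^{-b}\,I_M\otimes\sum_jp_jX'_j\hat\gamma_CX_j^{\prime\dagger},
\]
and the last sum has trace at most one. The conditional entropy is at least the conditional min-entropy, so \eqref{eq:norm} gives
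\begin{equation}\label{eq:hmc}
H(M|C)_{\bar v}\geq b-4\eta n-2 .
\end{equation}

\textbf{Step 4}: We conclude that
\begin{align*}
\log K-8\eta n-4
&\stackrel{(a)}\leq H(M|E^n)_{\bar v}+H(M|M'GE^n)_{\bar v}\\
&\stackrel{(b)}=I(M;B^n)_{\bar v}-I(M;E^n)_{\bar v}\\
&\stackrel{(c)}\leq I(M;B^n)_{\bar w}-I(M;E^n)_{\bar w}+o(n)\\
&\stackrel{(d)}\leq I_c(\bar\tau_{A_\cL^{\prime n}},\cN^{\otimes n})+o(n)\\
&\stackrel{(e)}\leq n(\Qs(\cN)+\eta)+o(n),
\end{align*}
where $(a)$ holds by \eqref{eq:hmc}, $(b)$ holds because $H(M|M'GE^n)=-H(M|B^n)$ by purity, $(c)$ holds by the Alicki-Fannes inequality, $(d)$ holds by Lemma~\ref{lem:deg}(iii) because $\ket\tau$ is supported on $M=M'$ and so defines an ensemble with label $M$, and $(e)$ holds by Lemma~\ref{lem:wring}. The term $o(n)$ involves only the dimensions of $B$ and $E$ and the constants fixed above, so it does not depend on the code. This contradicts $\log K\geq n(\Qs(\cN)+10\eta)$ for large $n$.

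\section{Proof of Theorem~\ref{th4}}\label{sec:deph}
The receiver can measure $x_\cL$ and prepare $e_{x_\cL}$, so $\cN$ is degradable. Any input for $n$ uses can be written as
\[
\ket{\phi_l}=\sum_{x_l^n}\sqrt{p_l(x_l^n)}\,\ket{\alpha_l^{x_l^n}}_{A_l}\ket{x_l^n},
\]
with unit vectors $\ket{\alpha_l^{x_l^n}}$. After discarding $B^n$, the state is obtained by drawing independent $X_l^n\sim p_l$, preparing $\alpha_l^{X_l^n}$ on $A_l$, and preparing $e_{X_{\cL,i}}$ on $E_i$. Hence
\begin{align*}
H(A_\cS|E^n)&\stackrel{(a)}\leq H(A_\cS X^n_\cS|E^n)\stackrel{(b)}=H(X^n_\cS|E^n)\\
&\stackrel{(c)}\leq\sum_{i=1}^nH(X_{\cS,i}|E_i)=nH(X_\cS|EU),
\end{align*}
where $U$ is uniform on $[n]$, $(a)$ holds because $X^n_\cS$ is classical, $(b)$ holds because $A_\cS$ is pure given $X^n_\cS$, and $(c)$ holds by strong subadditivity. Equality holds throughout when the vectors $\ket{\alpha_l^{x_l^n}}$ are orthonormal and each $p_l$ is a product over the channel uses. This realizes every rational $p_U$. By Carath\'eodory's theorem, $2^L$ values of $U$ suffice, so the stated region is closed. Theorem~\ref{th1} completes the proof.

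\section{Concluding remarks}\label{sec:end}
For degradable multiple-access channels, the private and quantum capacity regions are equal. The sum-rate is single-letter and is a sharp threshold for private communication. In every other direction, no fixed block length suffices for all degradable channels.

Two questions remain open. First, Theorem~\ref{th2} excludes the truncations of the regularized expressions, but not a formula of a different kind. Xiao \cite{xiao} recently showed that the quantum capacity of general channels is uncomputable. We do not know whether the capacity region of a degradable multiple-access channel is computable. Second, Theorem~\ref{th3} covers only the sum-rate, and we have not proved a strong converse for the rest of the boundary.

\appendices

\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}
Let $d_l\triangleq\dim A_l^n$. Since $R_l<\log\dim A_l$, we have $K_l\leq d_l$ and $d_l\geq2$. Fix $P_l:A_l^n\to\hat A_l$ with $P_lP_l^\dagger=I$. Let $T_l\triangleq\sqrt{d_l/K_l}\,P_lU_l$, where the $U_l$ are independent Haar unitaries. Define
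\[
\Delta_l(X)\triangleq T_lXT_l^\dagger-\Tr[X]\,I/K_l,\qquad\Delta_\cS\triangleq\bigotimes_{l\in\cS}\Delta_l .
\]
Expanding the tensor product bounds the norm in the lemma by $\sum_{\cS\neq\emptyset}\|\Delta_\cS(\psi_{A_\cS C}^{\otimes n})\|_1$. It suffices to show that each term vanishes in expectation.

We use two estimates. First, $\Delta_\cS$ is a signed sum of $2^{|\cS|}$ completely positive maps that preserve the trace on average. Thus $\mathbb E\|\Delta_\cS(X)\|_1\leq2^{|\cS|}\|X\|_1$ for Hermitian $X$.

Second, with respect to the Hilbert-Schmidt inner product, the map $\mathbb E\,\Delta_l^\dagger\Delta_l$ annihilates the identity and commutes with unitary conjugations. By Schur's lemma it is a scalar on the traceless operators. Taking its trace shows that this scalar is
\[
\frac{d_l^2}{K_l^2}\cdot\frac{K_l^2-K_l/d_l}{d_l^2-1}\leq1 .
\]
By independence, $\mathbb E\|\Delta_\cS(X)\|_2^2\leq\|X\|_2^2$.

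Fix $\cS$ and $\eta>0$. By the asymptotic equipartition property \cite{tcr}, for large $n$ there are a subnormalized state $\rho$ with $\|\rho-\psi_{A_\cS C}^{\otimes n}\|_1\leq\eta$ and a state $\sigma$ on $C^n$ such that $\rho\leq2^{-b}I\otimes\sigma$, where $b\triangleq n(H(A_\cS|C)-\eta)$. Let $\rho'\triangleq\sigma^{-1/4}\rho\,\sigma^{-1/4}$, so that $\|\rho'\|_2^2\leq2^{-b}$. H\"older's inequality gives $\|\Delta_\cS(\rho)\|_1\leq(\prod_{l\in\cS}K_l)^{1/2}\|\Delta_\cS(\rho')\|_2$. Therefore
\[
\mathbb E\|\Delta_\cS(\psi_{A_\cS C}^{\otimes n})\|_1\leq2^{|\cS|}\eta+\Big(2^{-b}\prod_{l\in\cS}K_l\Big)^{1/2}.
\]
For small $\eta$, the last term vanishes as $n\to\infty$. Letting $\eta\to0$ proves the lemma.

\section{Proof of Lemma~\ref{lem:max}}\label{app:max}
If $R_l=0$, let Transmitter $l$ send the average of its codewords, and let the receiver ignore its message. This does not increase $\bar\varepsilon$ or $\bar\delta$. Below, $l$ ranges over the other transmitters. Since $1-\bar\varepsilon\leq(\dim B)^n/\prod_lK_l$, there are $2^{O(n)}$ message tuples.

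Take the code of length $n$, with message sets identified with $\mathbb Z_{K_l}$. Take also the code of length $\lceil\sqrt n\rceil$, whose message sets $[K'_l]$ satisfy $K'_l\geq n^2$ for large $n$. Draw independent uniform shifts $t_l(j_l)\in\mathbb Z_{K_l}$ for $j_l\in[K'_l]$, and write $t(j)\triangleq(t_l(j_l))_l$.

For fixed $m$, let $g(m)$ be the average of $(\varepsilon+\delta)(m+t(j))$ over all tuples $j$. Its expectation is $\bar\varepsilon+\bar\delta$, and changing one shift $t_l(j_l)$ changes it by at most $2/K'_l$. By McDiarmid's inequality,
\[
\mathbb P\big[g(m)>\bar\varepsilon+\bar\delta+n^{-1/4}\big]\leq\exp\big(-n^{3/2}/(2L)\big).
\]
By the union bound, we can fix shifts such that $\max_mg(m)\to0$.

To send $m_l$, Transmitter $l$ draws $j_l$ uniformly, sends $j_l$ with the short code, and sends $m_l+t_l(j_l)$ with the long code. The receiver decodes both and subtracts the shifts. For every $m$, the error probability is at most $g(m)$ plus the average error of the short code. The environment's output from the short block depends only on $j$. By convexity, its joint output is within trace distance $g(m)$ of the tensor product of $\sigma$ with its average output from the short block, and this product does not depend on $m$. The extra $\lceil\sqrt n\rceil$ channel uses do not affect the rates.

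\section{Proof of Lemma~\ref{lem:wring}}\label{app:wring}
Write $Q\triangleq\Qs(\cN)$.

\textbf{Step 1}: We replace $I_c$ by finitely many linear functions. By concavity and continuity, for each state $\rho$ on $A'_\cL$ there is a Hermitian $O$ such that
\begin{equation}\label{eq:tan}
I_c(\rho',\cN)\leq\Tr[O\rho']\quad\text{for all states }\rho',
\end{equation}
and $\Tr[O\rho]<I_c(\rho,\cN)+\eta/4$. By compactness, a finite family $\mathcal O$ of such operators serves all $\rho$.

Fix an informationally complete POVM for each transmitter, and let $(\Gamma_u)_{u\in\mathcal U}$ be their tensor product. Write each $O\in\mathcal O$ as $\sum_uo(u)\Gamma_u$ with $o$ real, and let $b$ bound all the values $|o(u)|$. For $s>0$, define
\[
Y_O\triangleq\Big(\sum_u2^{-so(u)}\Gamma_u\Big)^{1/2}.
\]
As $s\to0$, we have $Y_O\to I$ and $-\frac1s\log Y_O^2\to O$. Fix $s>0$ so small that $s(Q+\eta)\leq2\beta$ and, for all $O\in\mathcal O$,
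\begin{equation}\label{eq:s}
\|Y_O-I\|\leq\beta,\qquad O\leq-\tfrac1s\log Y_O^2+\tfrac\eta2I .
\end{equation}
Then fix $c\in(0,1)$ so small that
\begin{equation}\label{eq:c}
2c+\sqrt c\,\log|\mathcal U|+3sbc^{1/4}\leq s\eta/4 .
\end{equation}

\textbf{Step 2}: We apply wringing to the measurement outcomes. Let $\Gamma_{u^n}\triangleq\bigotimes_i\Gamma_{u_i}$ and
\[
p(u^n)\triangleq\bra\phi\Gamma_{u^n}\ket\phi,\qquad q(u^n)\triangleq\bra\xi\Gamma_{u^n}\ket\xi .
\]
By the Cauchy-Schwarz inequality, $Z\triangleq\sum_{u^n}\sqrt{p(u^n)q(u^n)}\geq2^{-cn}$. The probability distribution $P\triangleq\sqrt{pq}/Z$ satisfies
\[
D(P\|p)+D(P\|q)=-2\log Z\leq2cn .
\]
Both terms are non-negative because $p$ and $q$ have mass at most one, so each is at most $2cn$.

Expand $D(P\|p)$ by the chain rule in a uniformly random order of the coordinates. One of the first $\lfloor\sqrt c\,n\rfloor+1$ terms has expectation at most $2\sqrt c$. Hence there is a set $J\subsetneq[n]$ with $|J|\leq\sqrt c\,n$ such that
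\[
\frac1{n-|J|}\sum_{i\notin J}\mathbb E\,D(P_{i|u_J}\|p_{i|u_J})\leq2\sqrt c .
\]
Here and below, $\mathbb E$ is over $u_J$ drawn from $P$, and $P_{i|u_J}$ is the law of $u_i$ given $u_J$. By Pinsker's and Jensen's inequalities, the same average of $\|P_{i|u_J}-p_{i|u_J}\|_1$ is at most $2c^{1/4}$.

The marginal of $\phi$ and the POVM are products over the transmitters. Hence, for $i\notin J$, we have $p_{i|u_J}(u)=\Tr[\Gamma_u\rho_{i|u_J}]$ for a state $\rho_{i|u_J}$ that is a product over the transmitters. Choose $O_i\in\mathcal O$, depending on $u_J$, with $\Tr[O_i\rho_{i|u_J}]\leq Q+\eta/4$. For $i\in J$, choose $O_i\in\mathcal O$ arbitrarily. Let $P'$ be the law of $u^n$ under $P$ given $u_J$. Then
\begin{align*}
\mathbb E\sum_{u^n}P'(u^n)\sum_io_i(u_i)&\leq n(Q+\eta/4+3bc^{1/4}),\\
\mathbb E\,D(P'\|q)=D(P\|q)+H(P_J)&\leq n(2c+\sqrt c\,\log|\mathcal U|),
\end{align*}
where $P_J$ is the marginal of $P$ on $J$. By \eqref{eq:c}, we can fix $u_J$, and with it $O_1,\dots,O_n$, such that
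\begin{equation}\label{eq:fix}
D(P'\|q)+s\sum_{u^n}P'(u^n)\sum_io_i(u_i)\leq sn(Q+\eta/2).
\end{equation}

\textbf{Step 3}: We apply the filter. Let $Y_i\triangleq Y_{O_i}$, $Y\triangleq\bigotimes_iY_i$ and $\ket\tau\triangleq Y\ket\xi$. By Jensen's inequality and \eqref{eq:fix},
\begin{equation}\label{eq:tau}
\|\tau\|^2=\sum_{u^n}q(u^n)2^{-s\sum_io_i(u_i)}\geq2^{-sn(Q+\eta/2)} .
\end{equation}
In particular, $\|\tau\|\geq2^{-\beta n}$. Finally,
\begin{align*}
I_c(\bar\tau_{A_\cL^{\prime n}},\cN^{\otimes n})
&\stackrel{(a)}\leq\sum_i\Tr[O_i\bar\tau_i]\\
&\stackrel{(b)}\leq\tfrac1s\Tr[\bar\tau\log Y^{-2}]+n\eta/2\\
&\stackrel{(c)}\leq\tfrac1s\log\Tr[\bar\tau\,Y^{-2}]+n\eta/2\\
&\stackrel{(d)}\leq n(Q+\eta),
\end{align*}
where $(a)$ holds by Lemma~\ref{lem:deg}(ii) and \eqref{eq:tan}, $(b)$ holds by \eqref{eq:s}, $(c)$ holds by Jensen's inequality, and $(d)$ holds by \eqref{eq:tau} because $\Tr[\bar\tau\,Y^{-2}]=\|\xi\|^2/\|\tau\|^2$.

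\begin{thebibliography}{99}
\bibitem{cwy} N.~Cai, A.~Winter, and R.~W. Yeung, ``Quantum privacy and quantum wiretap channels,'' \emph{Probl. Inf. Transm.}, vol.~40, 2004.
\bibitem{devetak} I.~Devetak, ``The private classical capacity and quantum capacity of a quantum channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{ds} I.~Devetak and P.~W. Shor, ``The capacity of a quantum channel for simultaneous transmission of classical and quantum information,'' \emph{Commun. Math. Phys.}, vol.~256, 2005.
\bibitem{smith} G.~Smith, ``Private classical capacity with a symmetric side channel and its application to quantum cryptography,'' \emph{Phys. Rev. A}, vol.~78, 2008.
\bibitem{yhd} J.~Yard, P.~Hayden, and I.~Devetak, ``Capacity theorems for quantum multiple-access channels: Classical-quantum and quantum-quantum capacity regions,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{how} M.~Horodecki, J.~Oppenheim, and A.~Winter, ``Quantum state merging and negative information,'' \emph{Commun. Math. Phys.}, vol.~269, 2007.
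\bibitem{cw} P.~Colomer and A.~Winter, ``Decoupling by local random unitaries without simultaneous smoothing, and applications to multi-user quantum information tasks,'' arXiv:2304.12114, 2023.
\bibitem{chou} R.~A. Chou, ``Private classical communication over quantum multiple-access channels,'' arXiv:2201.11899, 2022.
\bibitem{yard} J.~Yard, ``Simultaneous classical-quantum capacities of quantum multiple access channels,'' arXiv:quant-ph/0506050, 2005.
\bibitem{dur} W.~D\"ur, G.~Vidal, J.~I. Cirac, N.~Linden, and S.~Popescu, ``Entanglement capabilities of nonlocal Hamiltonians,'' \emph{Phys. Rev. Lett.}, vol.~87, 2001.
\bibitem{lp} C.~Lupo and S.~Pirandola, ``Super-additivity and entanglement assistance in quantum reading,'' arXiv:1603.01433, 2016.
\bibitem{ch} {\L}.~Czekaj and P.~Horodecki, ``Nonadditivity effects in classical capacities of quantum multiple-access channels,'' arXiv:0807.3977, 2008.
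\bibitem{kmwy} S.~Karumanchi, S.~Mancini, A.~Winter, and D.~Yang, ``Quantum channel capacities with passive environment assistance,'' arXiv:1407.8160, 2014.
\bibitem{kondra} T.~V. Kondra, R.~Brinster, H.~Kampermann, D.~Bru{\ss}, and N.~Wyderka, ``Sharp quantum capacity thresholds: Exponential strong converses for degradable and antidegradable channels,'' arXiv:2608.01308, 2026.
\bibitem{wilde} M.~M. Wilde, ``An exponential strong converse for private communication over degradable quantum channels,'' arXiv:2609.32515, 2026.
\bibitem{bt} S.~Beigi and M.~Tomamichel, ``Strong converses for quantum channel capacities from blowing-up lemmata,'' arXiv:2609.11771, 2026.
\bibitem{cht} H.-C. Cheng, C.~Hirche, and M.~Tomamichel, ``The exact strong converse exponent for private communication over quantum channels,'' arXiv:2609.38144, 2026.
\bibitem{dueck} G.~Dueck, ``The strong converse of the coding theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~6, 1981.
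\bibitem{ahl82} R.~Ahlswede, ``An elementary proof of the strong converse theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~7, 1982.
\bibitem{ac} R.~Ahlswede and N.~Cai, ``A strong converse theorem for quantum multiple access channels,'' in \emph{General Theory of Information Transfer and Combinatorics}. Springer, 2006.
\bibitem{ahl78} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~44, 1978.
\bibitem{edmonds} J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.
\bibitem{xiao} M.~Xiao, ``The uncomputability of quantum capacity,'' arXiv:2612.19998, 2026.
\bibitem{tcr} M.~Tomamichel, R.~Colbeck, and R.~Renner, ``A fully quantum asymptotic equipartition property,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
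\end{thebibliography}

\end{document}
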